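\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\bS{\mathbb S}
\def\bB{\mathbb B}
\def\calg{{\cal G}}
\def\call{{\cal L}}
\def\cale{{\cal E}}
\def\calv{{\cal V}}
\def\cald{{\cal D}}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}
\def\Tr{\operatorname{Tr}}
\def\Lip{\operatorname{Lip}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{The Bismut-Elworthy estimate for systems of quadratic BSDEs:\\
a dimension-free theorem and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
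\maketitle

\begin{abstract}
We study Markovian systems of backward stochastic differential equations whose generator is measurable and quadratic in $Z$. We prove that the Bismut-Elworthy gradient estimate for the linear semigroup implies the same estimate for every system that admits Lyapunov functions. The constant does not depend on the dimension of the state or of the noise, and the noise may be degenerate. We then characterize the structure conditions under which the estimate holds, stably under small perturbations. They are exactly those whose convex functions separate ordered pairs of points. As applications we obtain a Bismut-Elworthy formula and mild solutions for quadratic systems of Kolmogorov equations in Hilbert spaces with multiplicative noise and Borel data, and Nash equilibria for games with quadratic costs driven by stochastic PDEs.
\end{abstract}

\section{Introduction}

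This paper is about gradient bounds for systems of Markovian backward stochastic differential equations (BSDEs) with quadratic growth. The model forward equation, in a Hilbert space $H$, is
\begin{equation}\label{forward}
dX^{t,x}_\tau=AX^{t,x}_\tau d\tau+F(\tau,X^{t,x}_\tau)d\tau+G(\tau,X^{t,x}_\tau)dW_\tau,\qquad X^{t,x}_t=x,
\end{equation}
with transition semigroup $P_{t,s}[g](x)=\E g(X_s^{t,x})$. When $G$ is invertible, the Bismut-Elworthy formula reads
\begin{equation}\label{linBE}
\nabla P_{t,s}[g](x)h=\E\big[g(X^{t,x}_s)U^{h,t,x}_s\big],\qquad
U^{h,t,x}_s=\frac1{s-t}\int_t^s\langle G^{-1}(r,X^{t,x}_r)\nabla_xX^{t,x}_rh,dW_r\rangle .
\end{equation}
The weight is centered, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{linest}
(s-t)\,|\nabla P_{t,s}[g](x)G(t,x)|^2\le B\,\Var g(X^{t,x}_s).
\end{equation}
This is the Bismut-Elworthy estimate, also known as a reverse Poincar\'e inequality \cite{BGL}. We ask for which nonlinearities it survives. Let $\call_t$ be the generator of $P_{t,s}$, and consider the system of $n$ semilinear Kolmogorov equations
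\begin{equation}\label{Kolmo}
-\partial_tv=\call_tv+\psi(t,x,v,\nabla v\,G),\qquad v(T,\cdot)=\phi,
\end{equation}
where $v$ is $\R^n$-valued and $\psi$ is quadratic in its last argument. The associated BSDE is
\begin{equation}\label{bsde}
dY_\tau=-\psi(\tau,X_\tau,Y_\tau,Z_\tau)\,d\tau+Z_\tau\,dW_\tau,\qquad Y_T=\phi(X_T).
\end{equation}
The nonlinear counterpart of (\ref{linest}) is
\begin{equation}\label{main}
(T-t)\,|Z_t|^2\le C\big(\Var_t\phi(X_T)+T-t\big),
\end{equation}
where $\Var_t$ is the conditional variance. It contains the bound $|Z_t|\le C(T-t)^{-1/2}$ for bounded $\phi$, and it makes $Z$ bounded when $\phi$ is Lipschitz continuous.

Fuhrman and Tessitore \cite{FT2} extended (\ref{linBE}) to BSDEs with Lipschitz generator. Masiero \cite{M} treated one quadratic equation with additive noise and $\psi$ Lipschitz continuous in $x$. Her key step is the bound $|Z_t|\le C(T-t)^{-1/2}$, and Remark 3.5 of \cite{M} leaves open the case in which $G$ depends on $x$. For one equation see also \cite{BC} (differentiable data), \cite{ABM} (Banach spaces) and \cite{CD} (finite dimensional degenerate diffusions).

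Systems are of a different nature. There is no comparison principle, and the estimate is false in general. In the classical example of Heinz, all the functions $(\cos kx,\sin kx)$ solve the same system $v''+|v'|^2v=0$. A structure condition on $\psi$ is therefore needed. The best known are the smallness conditions of Struwe and Giaquinta-Struwe \cite{St,GS}, and the triangular condition of Bensoussan and Frehse \cite{BF}. Xing and \v Zitkovi\'c \cite{XZ} introduced a general condition, the existence of a Lyapunov function, and derived H\"older estimates from it. Gradient bounds for regular data are in \cite{HR,J}. These results concern uniformly elliptic diffusions in $\R^d$. They rest on Gaussian bounds for the density or on the Krylov-Safonov theorem, and their constants depend on $d$. Results that use no ellipticity, such as \cite{JZ,FHT}, restrict the way the equations are coupled through $z$. In Hilbert spaces, systems with continuous generators of linear growth are solved in \cite{FH}.

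We prove two theorems. The first, Theorem \ref{thm:main}, says that \emph{the linear estimate implies the nonlinear one}. Suppose that a Markov process satisfies (\ref{linest}) and that $\psi$ has Lyapunov functions. Then every bounded Markovian solution of (\ref{bsde}) satisfies (\ref{main}). Nothing else about the forward process is used, and $\psi$ and $\phi$ are only measurable. The theorem covers stochastic PDEs with multiplicative space-time white noise, and also hypoelliptic diffusions. The question of \cite{M} is contained in the case $n=1$.

The second, Theorem \ref{thm:char}, gives \emph{a necessary and sufficient structure condition}. A structure condition determines a class of convex functions of $y$. Estimate (\ref{main}) holds for all generators that obey the condition up to a small tolerance if and only if, for any two points $y\ne c$, some convex function is larger at $y$ than at $c$. This is in turn equivalent to the existence of Lyapunov functions. When the criterion fails, (\ref{main}) already fails for a finite dimensional Brownian motion. The criterion holds under the triangular condition and under the optimal smallness condition.

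The proof of the first theorem follows the pattern of Widman's hole filling \cite{Wi} and Campanato's iteration, but it uses no balls and no densities. The hole is an interval of time, and (\ref{linest}) is what fills it. For harmonic maps, the link between convex functions, martingales and regularity is due to Kendall \cite{Ke}; see also \cite{ALT,Pi} for smoothness and gradient estimates. In the converse we embed a discrete martingale in a sum of oscillations with lacunary frequencies, a device used by Bourgain \cite{Bo} in another context.

We state the limits of the results. We consider bounded solutions only, so an a priori bound on $Y$ is an assumption of the existence theorem. Uniqueness is proved for continuous $\phi$, not for all Borel $\phi$. The converse concerns the variance form (\ref{main}) and a whole class of generators. It does not say that the weaker bound $|Z_t|\le C(T-t)^{-1/2}$, for one given generator, forces the criterion.

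Section \ref{sec:fw} presents the forward process, and Section \ref{sec:est} proves (\ref{main}). Section \ref{sec:BE} derives the Bismut-Elworthy formula for systems. Section \ref{sec:char} contains the characterization. In Section \ref{sec:mild} we solve (\ref{Kolmo}), and in Section \ref{sec:game} we apply the results to a differential game, with a heat equation as an example.

\section{Notations and preliminary results on the forward process}\label{sec:fw}

Let $\Xi$ and $H$ be real separable Hilbert spaces. Let $W$ be a cylindrical Wiener process in $\Xi$ and $({\cal F}_t)$ its augmented natural filtration. We write $\E_t=\E[\,\cdot\,|{\cal F}_t]$ and $\Var_t\xi=\E_t|\xi-\E_t\xi|^2$. For processes, ``a.e.'' refers to $dt\times d\P$.

An element $z=(z^1,\dots,z^n)$ of $\Xi^n$ is regarded as an operator from $\Xi$ to $\R^n$. Thus $|z|^2=\sum_i|z^i|^2$ and $zz^*=(\langle z^i,z^j\rangle)_{i,j}$. As in \cite{FT1}, $\calg^1$ is the class of continuous, G\^ateaux differentiable maps with strongly continuous gradient. The open ball with center $y$ and radius $r$ is $\bB(y,r)$.

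The following is our only assumption on the forward process in Sections \ref{sec:est} and \ref{sec:char}.

\begin{hypothesis}\label{hyp:BE}
$(X_t)_{t\in[0,T]}$ is a predictable process with values in a measurable space $E$. There is $B\ge1$ such that, for all $s\in(0,T]$ and all bounded, real, $\sigma(X_s)$-measurable $\xi$:
\begin{enumerate}
\item for $t\le s$, $\E_t\xi$ has a $\sigma(X_t)$-measurable version;
\item the integrand in $\xi=\E\xi+\int_0^s\zeta_t\,dW_t$ satisfies $(s-t)|\zeta_t|^2\le B\Var_t\xi$ a.e.
\end{enumerate}
\end{hypothesis}

Summing over components, the same holds for $\R^n$-valued $\xi$, with the same $B$.

\begin{remark}\rm
Brownian motion in $\R^d$ satisfies Hypothesis \ref{hyp:BE} with $B=1$. So does, with some $B$, a diffusion whose vector fields $V_0,\dots,V_m\in C_b^\infty$ satisfy the UFG condition, for instance the uniform H\"ormander condition. Indeed, in that case $V_iP_tg(x)=t^{-1/2}\E[g(X^x_t)\Phi_i(t,x)]$ for smooth $g$ and $i\ge1$, with $\Phi_i(t,x)$ bounded in $L^2$ for $t\le T$; see \cite{Ku}. One applies this to $g$ minus a constant and concludes by density.
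\end{remark}

\subsection{The forward equation}

\begin{hypothesis}\label{hyp:fw}
\begin{enumerate}
\item $A$ generates a strongly continuous semigroup in $H$.
\item $F:[0,T]\times H\to H$ is measurable, $F(t,\cdot)\in\calg^1$, and $F(t,0)$ and $\nabla F$ are bounded.
\item $G:[0,T]\times H\to L(\Xi,H)$ is strongly measurable, and strongly continuous in $x$. For $s\in(0,T]$ we have $e^{sA}G(t,\cdot)\in\calg^1(H,L_2(\Xi,H))$ and, for some $\gamma<1/2$,
\[
|e^{sA}G(t,0)|_{L_2}\le Cs^{-\gamma},\qquad |e^{sA}(G(t,x)-G(t,x'))|_{L_2}\le Cs^{-\gamma}|x-x'|.
\]
\item $G(t,x)$ is invertible, and $G$ and $G^{-1}$ are bounded in operator norm.
\end{enumerate}
\end{hypothesis}

We recall some facts from \cite{DZ,FT1,FT2}. Equation (\ref{forward}) has a unique mild solution, and the solutions form a Markov family. For $p\ge2$, the map $(t,x)\mapsto X^{t,x}\in L^p(\Omega;C([0,T];H))$ is continuous, and it is of class $\calg^1$ in $x$ with bounded gradient. With $\nu=1/2-\gamma$, the factorization method gives
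\begin{equation}\label{moment}
\E\sup_{r\in[t,s]}|X_r^{t,x}-e^{(r-t)A}x|^p\le C_p(s-t)^{\nu p}(1+|x|)^p .
\end{equation}
The weight $U^{h,t,x}_s$ is centered and continuous in $x$ with values in $L^2$. By Doob's inequality,
\begin{equation}\label{boundU}
\E\sup_{r\in[(t+s)/2,\,s]}|U^{h,t,x}_r|^2\le C|h|^2/(s-t).
\end{equation}
Finally, if $g\in\calg^1$ is bounded with bounded gradient, then (\ref{linBE}) holds and
\begin{equation}\label{repr}
g(X^{t,x}_s)=P_{t,s}[g](x)+\int_t^s\nabla P_{r,s}[g](X^{t,x}_r)\,G(r,X^{t,x}_r)\,dW_r .
\end{equation}

\begin{proposition}\label{prop:lin}
Assume Hypothesis \ref{hyp:fw}. If $g$ is bounded and Borel and $t<s$, then $P_{t,s}[g]\in\calg^1$, and (\ref{linBE}) and (\ref{repr}) hold. Each $X^{t,x}$ satisfies Hypothesis \ref{hyp:BE} on $[t,T]$, with $B$ independent of $(t,x)$. If $g$ is also Lipschitz continuous, then
\begin{equation}\label{lipg}
\Lip P_{t,s}[g]\le C\Lip g,\qquad \Var g(X_s^{t,x})\le C(s-t)(\Lip g)^2 .
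\end{equation}
\end{proposition}

\pf Denote the right side of (\ref{linBE}) by $\Gamma_{t,s}g(x)h$. Consider the functions $g$ for which
\[
P_{t,s}[g](x+h)-P_{t,s}[g](x)=\int_0^1\Gamma_{t,s}g(x+\lambda h)h\,d\lambda
\]
and for which (\ref{repr}) holds with $\Gamma_{r,s}g$ in place of $\nabla P_{r,s}[g]$. They form a vector space, which by (\ref{boundU}) is closed under bounded pointwise convergence. By the monotone class theorem it contains every bounded Borel function.

In particular, the law of $X^{t,x}_s$ is Lipschitz continuous in $x$ in total variation. Approximating $g$ in $L^2$ of this law by uniformly bounded continuous functions, we see that $\Gamma_{t,s}g(\cdot)h$ is continuous. This proves the first assertion. Now (\ref{linest}) follows from (\ref{boundU}), and together with (\ref{repr}) it gives Hypothesis \ref{hyp:BE}. The bound on $\nabla_xX$ and (\ref{repr}) give (\ref{lipg}). \qed

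\section{The forward-backward system and the estimate on $Z$}\label{sec:est}

A \emph{solution} of (\ref{bsde}) with values in $D\subset\R^n$ is a predictable pair $(Y,Z)$ that satisfies the equation, with $Y$ continuous and $D$-valued and $\int_0^T|Z_t|^2dt<\infty$ a.s. It is \emph{Markovian} if each $Y_s$ has a $\sigma(X_s)$-measurable version. We abbreviate $\psi_r=\psi(r,X_r,Y_r,Z_r)$.

\begin{hypothesis}\label{hyp:psi}
$D\subset\R^n$ is a Borel set and $\psi:[0,T]\times E\times D\times\Xi^n\to\R^n$ is measurable. There is $\kappa\ge1$ with the following properties, for all $t,x,z$ and all $y\in D$.
\begin{enumerate}
\item $|y|\le\kappa$ and $|\psi(t,x,y,z)|\le\kappa(1+|z|^2)$.
\item For every $c\in D$ there is $h_c\in C^2(\R^n)$ with $0\le h_c(y)\le\kappa|y-c|^2$ and
\[
\tfrac12\Tr\big(\nabla^2h_c(y)\,zz^*\big)-\nabla h_c(y)\,\psi(t,x,y,z)\ge|z|^2-\kappa .
\]
\end{enumerate}
\end{hypothesis}

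The $h_c$ are Lyapunov functions in the sense of \cite{XZ}, centered at $c$. For $n=1$, point 2 follows from point 1 with a larger $\kappa$: take $h_c(y)=\cosh(\lambda(y-c))-1$ with $\lambda$ large.

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:BE} and \ref{hyp:psi}. Every Markovian solution of (\ref{bsde}) with values in $D$ satisfies (\ref{main}) a.e. The constant $C$ depends only on $B$, $\kappa$ and an upper bound for $T$.
\end{theorem}

In the rest of this section, constants depend only on these quantities. We measure a solution by its conditional energy
\[
\cale(t,s)=\E_t\int_t^s(1+|Z_r|^2)\,dr .
\]

\begin{lemma}\label{lem:energy}
Under Hypothesis \ref{hyp:psi}, every solution with values in $D$ satisfies, for $t\le s$,
\begin{align}
&\cale(t,s)\le2\kappa\,(\Var_tY_s+s-t)\le C,\label{e1}\\
&\Var_tY_s\le\E_t|Y_s-Y_t|^2\le5\kappa^2\,\cale(t,s),\label{e2}\\
&|Y_t-\E_tY_s|\le\kappa\,\cale(t,s).\label{e3}
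\end{align}
\end{lemma}

\pf It\^o's formula for $h_c(Y)$ and localization give
\[
\E_t\int_t^s|Z_r|^2dr\le\kappa\Var_tY_s+\kappa|\E_tY_s-c|^2+\kappa(s-t).
\]
Take the infimum over a countable dense set of $c\in D$. Since $Y_s\in D$, we have $\operatorname{dist}(\E_tY_s,D)^2\le\Var_tY_s$, and (\ref{e1}) follows. For (\ref{e2}), apply It\^o's formula to $|Y_r-Y_t|^2$ and use $|Y_r-Y_t|\le2\kappa$. Inequality (\ref{e3}) is immediate from the equation. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}.} Let $\zeta^s$ be the integrand of the martingale $(\E_uY_s)_{u\le s}$. Let $t<s$, $0<\theta\le1/2$ and $r=t+\theta(s-t)$. Since $\E_t\Var_uY_s\le\Var_tY_s$, Hypothesis \ref{hyp:BE} gives
\begin{equation}\label{zeta}
\E_t\int_t^r|\zeta^s_u|^2du\le2B\theta\,\Var_tY_s .
\end{equation}

\emph{Step 1: hole filling.} Take $\theta=1/(4B)$. We have $\Var_tY_s=\E_t\int_t^r|\zeta^s_u|^2du+\E_t\Var_rY_s$. By (\ref{zeta}) and (\ref{e2}),
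\[
\Var_tY_s\le2\,\E_t\Var_rY_s\le10\kappa^2\big(\cale(t,s)-\cale(t,r)\big).
\]
Also $s-t\le2(s-r)\le2(\cale(t,s)-\cale(t,r))$. Inserting both bounds in (\ref{e1}), we obtain
\[
\cale(t,r)\le\Big(1-\frac1{24\kappa^3}\Big)\cale(t,s).
\]
Iterate from $s=T$, and use that $\cale(t,\cdot)$ is increasing. We find $\alpha>0$ such that
\begin{equation}\label{decay}
\cale(t,s)\le C\Big(\frac{s-t}{T-t}\Big)^{\alpha}\cale(t,T),\qquad t<s\le T.
\end{equation}

\emph{Step 2: improvement of the exponent.} Set $\omega=((s-t)/(T-t))^\alpha$ and $\Delta_u=Y_u-\E_uY_s$ for $u\in[t,s]$. The ratio $(s-u)/(T-u)$ is nonincreasing in $u$. Hence (\ref{e3}), (\ref{decay}) and (\ref{e1}) give $|\Delta_u|\le C\omega$. Since $\Delta_s=0$, It\^o's formula for $|\Delta|^2$ gives
\begin{equation}\label{compare}
\E_t\int_t^s|Z_u-\zeta^s_u|^2du\le2\,\E_t\int_t^s|\Delta_u||\psi_u|\,du\le C\omega\,\cale(t,s).
\end{equation}
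Combine this with (\ref{zeta}), (\ref{e2}) and $s-t\le\cale(t,s)$. For every $\theta\le1/2$ we get
\[
\cale(t,t+\theta(s-t))\le C_1(\theta+\omega)\,\cale(t,s).
\]
Fix $\theta$ with $2C_1\theta\le\theta^{3/4}$. The factor on the right is at most $\theta^{3/4}$ whenever $s-t\le\theta^{1/\alpha}(T-t)$. Iterating, we conclude that (\ref{decay}) also holds with the exponent $3/4$ in place of $\alpha$.

\emph{Step 3: telescoping.} Let $s<s'\le T$ and $\eta=\E_sY_{s'}-Y_s$. This variable is bounded and has a $\sigma(X_s)$-measurable version. Its integrand on $[0,s]$ is $\zeta^{s'}-\zeta^s$. By (\ref{e3}) and Step 2,
\[
|\eta|\le C\Big(\frac{s'-s}{T-s}\Big)^{3/4}\cale(s,T).
\]
For $r<s$ we have $\E_r[\cale(s,T)^2]\le C\,\E_r\cale(s,T)\le C\,\cale(r,T)$. So Hypothesis \ref{hyp:BE}, applied to $\eta$, gives
\begin{equation}\label{tele}
|\zeta^{s'}_r-\zeta^s_r|^2\le\frac{C}{s-r}\Big(\frac{s'-s}{T-s}\Big)^{3/2}\cale(r,T)\qquad\text{a.e. on }[0,s).
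\end{equation}
We use this for the countably many pairs $s<s'$ of dyadic multiples of $T$.

Put $\delta_k=2^{-k}T$. For $r<T$, let $k_0=k_0(r)$ be the least $k$ with $4\delta_k\le T-r$. Define
\[
s_k=s_k(r)=(\lfloor r/\delta_k\rfloor+2)\delta_k\quad(k\ge k_0),\qquad s_{k_0-1}=T.
\]
For $k\ge k_0$ we have
\[
\delta_k<s_k-r\le2\delta_k,\qquad 0<s_{k-1}-s_k\le8\delta_k,\qquad T-s_k\ge(T-r)/2.
\]
Therefore (\ref{tele}) gives
\[
|\zeta^{s_{k-1}}_r-\zeta_r^{s_k}|\le C\delta_k^{1/4}(T-r)^{-3/4}\cale(r,T)^{1/2}.
\]
We sum over $k$ and use Hypothesis \ref{hyp:BE} for $\zeta^T$. By (\ref{e1}), a.e.,
\begin{equation}\label{supk}
(T-r)\sup_{k\ge k_0}|\zeta_r^{s_k(r)}|^2\le C\big(\Var_rY_T+\cale(r,T)\big)\le C\big(\Var_rY_T+T-r\big).
\end{equation}

It remains to identify the limit. Fix $T'<T$ and let $k$ be large. Apply (\ref{compare}) on the intervals $[j\delta_k,(j+2)\delta_k]$ with $j\delta_k\le T'$, and sum over $j$:
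\[
\E\int_0^{T'}|Z_r-\zeta_r^{s_k(r)}|^2dr\le C\Big(\frac{\delta_k}{T-T'}\Big)^\alpha\,\E\,\cale(0,T)\longrightarrow0 .
\]
A subsequence converges a.e., and (\ref{supk}) becomes (\ref{main}). \qed

\section{The Bismut-Elworthy formula for quadratic systems}\label{sec:BE}

In this section $X=X^{t,x}$ solves (\ref{forward}), and Hypothesis \ref{hyp:fw} is in force. Constants may now depend on the bounds in that hypothesis.

A Borel function $v$ on $[0,T]\times H$ is a \emph{Markovian solution} if $v(T,\cdot)=\phi$ and, for every $(t,x)$, equation (\ref{bsde}) has a solution $(Y^{t,x},Z^{t,x})$ on $[t,T]$ with $Y^{t,x}_s=v(s,X^{t,x}_s)$ a.s. for each $s$. No regularity of $v$ is assumed. We begin with the case of a bounded drift.

\begin{lemma}\label{lem:bdd}
Let $v:[0,s]\times H\to\R^n$ be bounded and Borel. Suppose that for every $(t,x)$ there are predictable processes $f^{t,x}$ and $Z^{t,x}$, with $|f^{t,x}|\le N$ and
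\begin{equation}\label{lin-bsde}
v(r,X_r^{t,x})=v(s,X_s^{t,x})+\int_r^sf^{t,x}_u\,du-\int_r^sZ^{t,x}_u\,dW_u,\qquad r\in[t,s].
\end{equation}
Then $v(t,\cdot)\in\calg^1$ for $t<s$, $Z_r^{t,x}=(\nabla v\,G)(r,X_r^{t,x})$ a.e., and
\begin{equation}\label{BEs}
\nabla v(t,x)h=\E\big[v(s,X^{t,x}_s)U^{h,t,x}_s\big]+\E\int_t^sf_r^{t,x}\,U^{h,t,x}_r\,dr .
\end{equation}
In particular, $|\nabla v(t,x)|\le C\big(\Lip v(s,\cdot)+N\sqrt{s-t}\,\big)$.
\end{lemma}

\pf Put $f_k(r,y)=k\big(v(r,y)-P_{r,r+1/k}[v(r+1/k,\cdot)](y)\big)$ for $r\le s-1/k$. By (\ref{lin-bsde}), $|f_k|\le N$ and
\[
f_k(r,X_r^{t,x})=k\,\E_r\int_r^{r+1/k}f^{t,x}_u\,du\longrightarrow f^{t,x}_r\qquad\text{a.e.}
\]
So $f^{t,x}_r=f(r,X^{t,x}_r)$ a.e., where $f=\limsup_kf_k$ componentwise. The function $f$ is bounded, Borel and independent of $(t,x)$. Hence
\begin{equation}\label{duhamel}
v(t,\cdot)=P_{t,s}[v(s,\cdot)]+\int_t^sP_{t,r}[f(r,\cdot)]\,dr .
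\end{equation}
The assertions now follow from Proposition \ref{prop:lin}, (\ref{boundU}) and the stochastic Fubini theorem. \qed

Conversely, (\ref{duhamel}) with a bounded Borel $f$ implies (\ref{lin-bsde}), by the Markov property. We set
\[
\calv(t,x)=\Var\phi(X_T^{t,x})+T-t .
\]
This function is bounded, and $\E\calv(r,X^{t,x}_r)\le\calv(t,x)$.

\begin{theorem}\label{thm:BE}
Assume Hypotheses \ref{hyp:fw} and \ref{hyp:psi}, and let $v$ be a Markovian solution with values in $D$. For $t<T$ we have $v(t,\cdot)\in\calg^1$ and $Z^{t,x}_r=(\nabla v\,G)(r,X^{t,x}_r)$ a.e. For all $x,h\in H$,
\begin{equation}\label{grad}
(T-t)|\nabla v(t,x)|^2\le C\,\calv(t,x),
\end{equation}
\begin{equation}\label{BE}
\nabla v(t,x)h=\E\big[\phi(X_T^{t,x})U_T^{h,t,x}\big]+\E\int_t^T\psi(r,X^{t,x}_r,Y_r^{t,x},Z_r^{t,x})\,U^{h,t,x}_r\,dr ,
\end{equation}
and the integral converges absolutely. If $\phi$ is Lipschitz continuous, then $|\nabla v|\le C(1+\Lip\phi)$.
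\end{theorem}

\pf Theorem \ref{thm:main} gives $|\psi_r|\le C\calv(r,X_r)/(T-r)$. So Lemma \ref{lem:bdd} applies for every $s<T$.

Take $s=(t+T)/2$. Lemma \ref{lem:energy} gives $\Var Y_s\le C\calv(t,x)$. Moreover $\E|\psi_r|^2\le C\calv(t,x)/(T-t)^2$ for a.e. $r\le s$. Since $U$ is centered, (\ref{BEs}) and (\ref{boundU}) yield (\ref{grad}).

Next, by (\ref{e1}),
\[
\E\Big(\int_t^T(1+|Z_r|^2)\,dr\Big)^2=2\,\E\int_t^T(1+|Z_r|^2)\,\cale(r,T)\,dr\le C .
\]
Together with (\ref{boundU}), this shows that $\psi_rU_r$ is integrable on $[(t+T)/2,T]\times\Omega$. Letting $s\uparrow T$ in (\ref{BEs}) gives (\ref{BE}). The last assertion follows from (\ref{grad}) and (\ref{lipg}). \qed

\section{A necessary and sufficient structure condition}\label{sec:char}

Let $K\subset\R^n$ be compact, and let $K_\eps$ be its open $\eps$-neighborhood. Let $\bS$ be the set of nonnegative symmetric $n\times n$ matrices of trace one. The usual structure conditions restrict the pair $(\psi,zz^*)/|z|^2$ for large $z$, and we formalize them in this way.

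\begin{definition}\rm
A \emph{structure condition} is a compact set $\Sigma\subset K\times\R^n\times\bS$ whose sections $\Sigma(y)\subset\R^n\times\bS$, $y\in K$, are convex and project onto $\bS$.

For $y\in K_\eps$, let $\Sigma_\eps(y)$ be the open $\eps$-neighborhood of the convex hull of
$\bigcup\{\Sigma(y'):y'\in K,\ |y'-y|<\eps\}$.
The neighborhood is taken in the space of all pairs of a vector and a symmetric matrix.

A measurable generator $\psi$, defined for $y$ in a Borel set $D\subset K_\eps$, \emph{obeys $\Sigma$ with tolerance $(\eps,R)$} if
\[
|\psi|\le R(1+|z|^2),\qquad\text{and}\qquad(\psi,zz^*)\in|z|^2\,\Sigma_\eps(y)\ \text{ when }|z|\ge R .
\]

A function $h\in C^2(\R^n)$ is \emph{$\Sigma$-convex} if
\[
\call_{b,a}h(y):=\tfrac12\Tr(a\nabla^2h(y))-\nabla h(y)\,b\ge0\qquad\text{for all }(y,b,a)\in\Sigma .
\]
\end{definition}

The tolerance allows, in particular, any perturbation of order $o(|z|^2)$. We shall often use the following consequence of the definition:
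\begin{equation}\label{shift}
p\in\Sigma_\eps(y),\quad|p'-p|\le\eps',\quad|y'-y|\le\eps'\quad\Longrightarrow\quad p'\in\Sigma_{\eps+\eps'}(y').
\end{equation}

\begin{theorem}\label{thm:char}
For a structure condition $\Sigma$, the following are equivalent.
\begin{enumerate}
\item[(i)] For all $y\ne c$ in $K$ there is a $\Sigma$-convex function $h$ with $h(y)>h(c)$.
\item[(ii)] There is $\eps>0$ such that every generator obeying $\Sigma$ with tolerance $(\eps,R)$ satisfies Hypothesis \ref{hyp:psi}, with $\kappa=\kappa(\Sigma,R)$.
\item[(iii)] There is $\eps>0$ such that (\ref{main}) holds, with $C=C(\Sigma,R,B,T)$, for every $X$ satisfying Hypothesis \ref{hyp:BE}, every generator obeying $\Sigma$ with tolerance $(\eps,R)$, and every Markovian solution with values in $D$.
\item[(iv)] There is $\eps>0$ such that the conclusion of (iii) holds when $X=W$ is a Brownian motion in $\R^d$, for every $d$, with a constant $C=C(\Sigma,R,d,T)$.
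\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} shows that (ii) implies (iii), and (iii) clearly implies (iv). We prove the two remaining implications.

\subsection{Sufficiency: (i) implies (ii)}

Let $q_c(y)=|y-c|^2$. Choose $r>0$ such that $\call_{b,a}q_c(y)\ge1/2$ whenever $(y,b,a)\in\Sigma$ and $|y-c|\le2r$. Let $\vartheta$ be smooth and convex with $\vartheta(u)=|u|$ for $|u|\ge1$, and consider the regularized maximum
\[
\mu(s,t)=\tfrac12\big(s+t+\vartheta(s-t)\big)\ge\max(s,t).
\]
By convexity of $\vartheta$,
\begin{equation}\label{regmax}
\call_{b,a}\mu(f,g)\ge\lambda\,\call_{b,a}f+(1-\lambda)\,\call_{b,a}g,\qquad\lambda=\tfrac12\big(1+\vartheta'(f-g)\big)\in[0,1].
\end{equation}
Here $\lambda=1$ wherever $f\ge g+1$.

Fix $c_0\in K$. If $h$ is $\Sigma$-convex, then so is $((h-h(c_0))^+)^3$. By (i) and compactness, a finite positive combination of such functions, minus $2$, gives a $\Sigma$-convex function $g$ with
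\[
g(c_0)=-2,\qquad g>q_{c_0}+1\ \text{ on }K\setminus\bB(c_0,r).
\]
By (\ref{regmax}), $\mu(g,q_{c_0})$ is $\Sigma$-convex, and it equals $q_{c_0}$ near $c_0$. Summing finitely many of these functions, for different points $c_0$, we get $h_*$ with $\call_{b,a}h_*(y)\ge1/2$ on $\Sigma$.

Return to a fixed $c_0$. For small $\eta,r_0>0$ and $|c-c_0|\le r_0$, put $h_c=\mu(g+\eta h_*,q_c)$. Then
\[
h_c\ge0,\qquad h_c=q_c\ \text{ on }\bB(c_0,2r_0),\qquad\call_{b,a}h_c(y)\ge\eta/2\ \text{ on }\Sigma,
\]
the last inequality by (\ref{regmax}). In particular $h_c\le Cq_c$ on $K_1$.

Finitely many balls $\bB(c_0,r_0)$ cover $K_\eps$ when $\eps$ is small. This gives a family $(h_c)_{c\in K_\eps}$ that is relatively compact in $C^2(\overline{K_1})$. Multiply the family by a constant and decrease $\eps$. Since $\call_{b,a}$ is linear in $(b,a)$, we obtain $\call_{b,a}h_c(y)\ge1$ for all $y\in K_\eps$ and $(b,a)\in\Sigma_\eps(y)$. This is the Lyapunov inequality for $|z|\ge R$. For $|z|<R$ both sides of that inequality are bounded, and we enlarge $\kappa$. \qed

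\subsection{Necessity: (iv) implies (i)}

If $n=1$, then (i) holds with $h(y)=e^{\pm\lambda y}$ and $\lambda$ large. So let $n\ge2$ and suppose that (i) fails. There are $y^*\ne c$ in $K$ such that
\begin{equation}\label{fail}
h(y^*)\le h(c)\qquad\text{for every $\Sigma$-convex }h .
\end{equation}
Fix $\eps\in(0,1/14)$. We shall find $d=d(\Sigma,\eps)$ and $R=R(\Sigma)$ such that no constant $C$ works in (iv) for the tolerance $(14\eps,R)$. We write $\E_\theta$ for the mean over angles $\theta$ uniformly distributed on a torus.

For every $\eps'>0$ there is a smooth map ${\bf b}_{\eps'}$ on $K_{\eps'}\times\bS$ with $({\bf b}_{\eps'}(y,a),a)\in\Sigma_{\eps'}(y)$. This follows by a partition of unity, because the constraint is open in $(y,b,a)$, and nonempty and convex in $b$.

\medskip\emph{Step 1: elementary moves.} Let ${\cal M}$ be the set of triples $(y,b,a)$ with $y\in K$, $a\in\bS$ positive definite and $(b,a)\in\Sigma_\eps(y)$. Fix such a triple. Write $a=\sum_{l=1}^np_l\otimes p_l$ with linearly independent vectors $p_l$, and put $p_{n+1}=p_1$. For an integer $J$ and $\theta\in\R^{nJ}$, define
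\[
m(\theta)=J^{-1/2}\sum_{j=1}^J\sum_{l=1}^n\big(p_l\cos\theta_{lj}+p_{l+1}\sin\theta_{lj}\big),\qquad Q=\nabla m\,\nabla m^*,\qquad q=\Tr Q .
\]
Then $\Delta m=-m$, $\E_\theta m=0$, $\E_\theta[m\otimes m]=\E_\theta Q=a$ and $0<q\le2$. The matrix $Q$ is $\pi$-periodic in each angle. It is an average of $J$ independent, identically distributed matrices, so $\E_\theta|Q-a|^2\le4/J$.

Let $\chi$ be a cutoff on $\bS$, equal to $1$ within distance $\eps/2$ of $a$ and to $0$ beyond distance $\eps$. Put ${\bf b}(a')=\chi(a')b+(1-\chi(a')){\bf b}_\eps(y,a')$, so that $({\bf b}(a'),a')\in\Sigma_{2\eps}(y)$. By Chebyshev's inequality, the vector
\[
b'=b-\E_\theta[q\,{\bf b}(Q/q)]
\]
satisfies $|b'|\le\eps$ when $J$ is large. We fix such a $J$; it depends only on $\Sigma$ and $\eps$. The function $\beta=q\,({\bf b}(Q/q)+b')$ then satisfies
\[
\E_\theta\beta=b,\qquad(\beta,Q)\in q\,\Sigma_{3\eps}(y).
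\]
The frequencies $k$ of $\beta$ lie in $2\mathbb Z^{nJ}$, so $|k|^2\ne2$. Hence $(\Delta+2)w=\beta$ has a smooth periodic solution $w$, and $\E_\theta w=b/2$.

We call
\[
S(\alpha,\theta)=\alpha\,m(\theta)-2\alpha^2w(\theta)
\]
a \emph{move} with base point $y$ and amplitude $\alpha$. With $\cald=-\frac12(\alpha\partial_\alpha+\Delta_\theta)$ we have
\[
\cald S=\alpha^2\beta,\qquad\nabla_\theta S\,\nabla_\theta S^*=\alpha^2(Q+O(\alpha)).
\]
So there are $\alpha^*,c^*>0$, depending on the move, such that for $0\le\alpha\le\alpha^*$
\begin{equation}\label{move}
|S|\le\eps,\qquad|\nabla_\theta S|\ge c^*\alpha,\qquad(\cald S,\nabla_\theta S\,\nabla_\theta S^*)\in|\nabla_\theta S|^2\,\Sigma_{4\eps}(y).
\end{equation}
For smooth $h$ and any point $y'$, Taylor's formula gives
\begin{equation}\label{taylor}
\E_\theta\,h(y'+S(\alpha,\theta))=h(y')+\alpha^2\call_{b,a}h(y')+o(\alpha^2).
\end{equation}

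\emph{Step 2: a value function.} Let $(S_k)_{k\ge1}$ list the moves of a countable dense subset of ${\cal M}$, each one infinitely often. Let $\chi_k$ be a smooth cutoff, equal to $1$ within distance $\eps$ of the base point of $S_k$ and supported within distance $2\eps$ of it. Define $V_0(y)=|y-c|^2$ and
\begin{equation}\label{bellman}
V_k(y)=\min_{0\le u\le1}\E_\theta\,V_{k-1}\big(y+S_k(u\,\alpha^*_k\,\chi_k(y),\theta)\big).
\end{equation}
The functions $V_k$ are continuous, and they decrease to a Borel function $V\ge0$. Each move recurs infinitely often, so
\[
V(y)\le\E_\theta V(y+S_k(\alpha,\theta))
\]
for $\alpha\le\alpha_k^*$ and $y$ within distance $\eps$ of the base point of $S_k$.

Let $V^\varrho$ be a mollification of $V$ at scale $\varrho<\eps/2$. It satisfies the same inequality within distance $\eps/2$ of the base point. By (\ref{taylor}) and density,
\begin{equation}\label{Vconv}
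\call_{b,a}V^\varrho(y')\ge0\qquad\text{if }y\in K,\ |y'-y|<\eps/2,\ a\in\bS,\ (b,a)\in\Sigma_\eps(y).
\end{equation}
For a matrix $M$, put $h(y)=V^\varrho(c+M(y-c))$. Then
\[
\call_{b,a}h(y)=(\call_{Mb,MaM^*}V^\varrho)(c+M(y-c)).
\]
By (\ref{Vconv}) and homogeneity, $h$ is $\Sigma$-convex for all $M$ in a neighborhood of the identity that does not depend on $\varrho$. So (\ref{fail}) gives
\[
V^\varrho(c+M(y^*-c))\le V^\varrho(c)\le\varrho^2 .
\]
Since $y^*\ne c$, the points $c+M(y^*-c)$ fill a neighborhood of $y^*$. Letting $\varrho\to0$, we find that $V=0$ almost everywhere in this neighborhood.

Take a move $S_0$ with base point $y^*$, and a small amplitude $\alpha_0>0$. By Fubini's theorem there is $\bar y\in\bB(y^*,\eps)$ such that
\begin{equation}\label{first}
\E_\theta V(\bar y+S_0(\alpha_0,\theta))=0 .
\end{equation}
The point $\bar y$, the move $S_0$ and the amplitude $\alpha_0$ are now fixed.

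\medskip\emph{Step 3: a smooth chain that ends near $c$.} Choose auxiliary moves $S'_1,\dots,S'_p$ whose base points form an $\eps$-net of $K$. Choose smooth cutoffs $\chi'_i$, equal to $1$ within distance $5\eps$ of these points and supported within distance $6\eps$. Put $d_0=(p+1)nJ$.

Let $\eta>0$. By (\ref{first}) there is $j$ with $\E_\theta V_j(\bar y+S_0(\alpha_0,\theta))<\eta$. Start from $\bar y$ and apply $S_0$ with amplitude $\alpha_0$. Then apply $S_j,\dots,S_1$, using Borel minimizers $u$ in (\ref{bellman}) and independent uniform angles. The mean of $V_0$ at the final position is less than $\eta$.

We modify the $N=j+1$ stages of this chain, from the first to the last.
\begin{itemize}
\item We replace the minimizer $u$ by a smooth $[0,1]$-valued function, close to it in $L^1$ of the law of the current position. In the first stage we keep the amplitude $\alpha_0$ and cut it off outside $\bB(y^*,2\eps)$.
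\item We add the auxiliary moves, with their own angles and with amplitudes $\delta\chi'_i(y)$. The number $\delta>0$ depends on the stage.
\end{itemize}
The $V_k$ are continuous. So, if the approximations are good enough and the numbers $\delta$ small enough, the mean of $V_k$ at the current position stays below $\eta$, where $k$ is the number of stages left. We also take the numbers $\delta$ so small that the auxiliary moves produce a total displacement of at most $\eps$.

Now multiply all amplitudes of the $k$-th stage by a parameter $\rho_k\in[0,1]$. We obtain smooth maps $\Phi_k$, periodic in $\theta_k\in\R^{d_0}$, and a recursion
\[
y_0=\bar y,\qquad y_k=\Phi_k(y_{k-1},\rho_k,\theta_k),\qquad k=1,\dots,N,
\]
such that
\begin{equation}\label{end}
\E_\theta|y_N-c|^2<\eta\qquad\text{when }\rho_1=\dots=\rho_N=1 .
\end{equation}
A non-auxiliary move acts only within distance $2\eps$ of $K$ and has size at most $\eps$. Hence $y_k\in K_{4\eps}$ for all values of the parameters.

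Let $\cald=-\frac12(\rho\partial_\rho+\Delta_\theta)$. For $y\in K_{4\eps}$, (\ref{move}) and (\ref{shift}) give
\begin{equation}\label{stage}
\begin{gathered}
\Phi_k(y,0,\theta)=y,\qquad|\Phi_k-y|\le2\eps,\qquad|\nabla_\theta\Phi_k|\ge c_1\rho,\\
(\cald\Phi_k,\nabla_\theta\Phi_k\nabla_\theta\Phi_k^*)\in|\nabla_\theta\Phi_k|^2\,\Sigma_{10\eps}(y).
\end{gathered}
\end{equation}
The lower bound, with some $c_1>0$, comes from the auxiliary moves. The inclusion holds because different moves use different angles and $\Sigma_{10\eps}(y)$ is convex. Moreover
\[
|\nabla_\theta\Phi_1(\bar y,\rho,\theta)|\ge c_0\rho,
\]
where $c_0>0$ \emph{does not depend on $\eta$}.

\medskip\emph{Step 4: embedding in continuous time.} Write $y_N=\Psi(\rho,\theta)$, and let $\cald_k$ denote $\cald$ in the variables $(\rho_k,\theta_k)$. Put $\bar\rho_k=\max_{i>k}\rho_i$, with $\bar\rho_N=0$. The map $y_k\mapsto y_N$ differs from the identity by $O(\bar\rho_k)$ in $C^2$. The chain rule gives
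\begin{equation}\label{chain}
\nabla_{\theta_k}\Psi=\nabla_\theta\Phi_k+O(\rho_k\bar\rho_k),\qquad
\cald_k\Psi=\cald\Phi_k+O(\rho_k^2\bar\rho_k),\qquad
\nabla_{\theta_i}\nabla_{\theta_k}\Psi=O(\rho_i\rho_k)\quad(i\ne k).
\end{equation}
The last bound holds because the mixed derivative vanishes when $\rho_i=0$ or $\rho_k=0$.

Let $d=2d_0$ and write $x=(x',x'')\in\R^{d_0}\times\R^{d_0}$. For large $\Lambda$, put
\[
\rho_k(t)=e^{-\Lambda^k(T-t)/2},\qquad
\theta_k(x)=\begin{cases}\Lambda^{k/2}x'&k\text{ odd},\\ \Lambda^{k/2}x''&k\text{ even},\end{cases}\qquad
v(t,x)=\Psi(\rho(t),\theta(x)),
\]
and $r_k=\Lambda^k\rho_k^2$. The function $v$ is smooth and takes values in $K_{4\eps}$. Below, $o(\cdot)$ refers to $\Lambda\to\infty$, uniformly in $(t,x)$.

Given $t$, let $k$ be the largest index with $\rho_k\ge\Lambda^{-1/4}$, and let $k=1$ if there is none. Then $\bar\rho_k<\Lambda^{-1/4}$. For $i<k$ we have $r_i\le\Lambda^{k-1}\le\Lambda^{-1/2}r_k$. For $i\ge k+2$ we have
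\[
r_i=\Lambda\,\rho_{i-1}^{2(\Lambda-1)}\,r_{i-1}\le\Lambda^{1-(\Lambda-1)/2}\,r_{i-1}.
\]
Thus $r_i=o(r_k+r_{k+1})$ for all $i\notin\{k,k+1\}$. (Terms with index $N+1$ are omitted.)

Cross terms in $\Delta v$ and in $\nabla v\nabla v^*$ arise only from pairs $i\ne l$ of equal parity, and they are $O(\sqrt{r_ir_l})$. At most one index of such a pair lies in $\{k,k+1\}$. Therefore (\ref{chain}) gives
\begin{equation}\label{expansion}
\big(-\partial_tv-\tfrac12\Delta v,\ \nabla v\nabla v^*\big)=\sum_{i=k}^{k+1}\Lambda^i\big(\cald\Phi_i,\ \nabla_\theta\Phi_i\nabla_\theta\Phi_i^*\big)+o(r_k+r_{k+1}).
\end{equation}
The matrix part of the sum has trace at least $c_1^2(r_k+r_{k+1})$. Also $|v-y_k|=o(1)$ and $|v-y_{k-1}|\le2\eps+o(1)$. By (\ref{stage}), (\ref{shift}) and convexity, for large $\Lambda$,
\[
\nabla v\ne0,\qquad\big(-\partial_tv-\tfrac12\Delta v,\ \nabla v\nabla v^*\big)\in|\nabla v|^2\,\Sigma_{14\eps}(v)\qquad\text{on }[0,T]\times\R^d .
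\]

Define a generator on $D=K_{14\eps}$ as follows. If $(y,z)=(v,\nabla v)(t,x)$, put $\psi(t,x,y,z)=-(\partial_tv+\frac12\Delta v)(t,x)$. Otherwise put $\psi=|z|^2{\bf b}_{14\eps}(y,zz^*/|z|^2)$, with $\psi=0$ at $z=0$. This generator obeys $\Sigma$ with tolerance $(14\eps,R)$, where $R=R(\Sigma)$. The pair $Y_t=v(t,W_t)$, $Z_t=\nabla v(t,W_t)$ is a Markovian solution.

\medskip\emph{Step 5: conclusion.} As $\Lambda\to\infty$, each nonzero Fourier coefficient of the law of $(\theta_k(W_T))_{k\le N}$ tends to $0$. So these angles become independent and uniform modulo $2\pi$. By (\ref{end}), $\E|Y_T-c|^2<\eta$ for large $\Lambda$.

Let $1/\Lambda\le T-t\le2/\Lambda$. Then $k=1$ and $\rho_1\ge e^{-1}$, so (\ref{expansion}) gives $(T-t)|Z_t|^2\ge c_0^2/15$. If (\ref{main}) held, taking expectations would give
\[
c_0^2/15\le C(\eta+2/\Lambda)\le2C\eta
\]
for large $\Lambda$. But $\eta$ is arbitrary, while $c_0$, $d$ and $R$ do not depend on it. Hence (iv) fails, and Theorem \ref{thm:char} is proved. \qed

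\subsection{Examples}

\begin{proposition}\label{prop:ex}
Condition (i) of Theorem \ref{thm:char} holds in the following cases.
\begin{enumerate}
\item[(a)] $K$ is any compact set, $M>0$ is arbitrary, and $\Sigma$ is given by $|b^i|\le M(a_{11}+\dots+a_{ii})^{1/2}$ for $i=1,\dots,n$.
\item[(b)] $K$ is the closed ball of radius $r$, and $\Sigma$ is given by $|b|\le M/2$, where $Mr<1$.
\end{enumerate}
\end{proposition}

Case (a) covers $|\psi^i|\le M|z|(\sum_{j\le i}|z^j|^2)^{1/2}+o(|z|^2)$, which includes the Bensoussan-Frehse condition. Case (b) is the smallness condition of \cite{GS}. Heinz's example shows that it cannot be extended to $Mr=1$.

\medskip
\pf (a) We use iterated exponentials, as in \cite{BF,XZ}. Fix $c\in K$. Put $\sigma_i=\sum_{j\le i}a_{jj}$ and $\|p\|=(p\,a\,p^*)^{1/2}$. We construct by downward induction functions $H_i\ge0$ such that, on $\Sigma$,
\[
\call_{b,a}H_i\ge M\|\nabla H_i\|+1-C_i\sigma_{i-1}.
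\]
Start with $H_{n+1}=0$ and $C_{n+1}=1$. Given $H_{i+1}$, set
\[
\mu=2M^2+2,\quad\lambda^2=2\mu C_{i+1},\quad u=\cosh(\lambda(y^i-c^i))-1,\quad g=u+\mu H_{i+1},\quad H_i=e^g-1 .
\]
We have $|u'|\sqrt{a_{ii}}=\|\nabla u\|\le\|\nabla g\|+\mu\|\nabla H_{i+1}\|$. Therefore
\begin{align*}
e^{-g}\big(\call_{b,a}H_i-M\|\nabla H_i\|\big)
&\ge\tfrac12\lambda^2a_{ii}-M|u'|\sqrt{\sigma_{i-1}}+\mu(1-C_{i+1}\sigma_i)+\tfrac12\|\nabla g\|^2-2M\|\nabla g\|\\
&\ge2-\mu C_{i+1}\sigma_{i-1}-M|u'|\sqrt{\sigma_{i-1}}\ \ge\ 1-C\sigma_{i-1}.
\end{align*}
Since $1\le e^g\le C$ on $K$, the induction is complete. The function $H_1$ is $\Sigma$-convex, nonnegative, and vanishes only at $c$.

(b) Here $h$ is $\Sigma$-convex if $\nabla^2h\ge M|\nabla h|I$ on $K$. Take $r<r'<1/M$, and let $g$ be the Minkowski functional of the ball of radius $r'$, with pole at $c$. Then $g\le1$ on $K$, and the level set $\{g=\sigma\}$ is a sphere of radius $\sigma r'$. So $\nabla^2g>M|\nabla g|I$ on the orthogonal complement of $\nabla g$, at each point of $K\setminus\{c\}$.

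Given $y\ne c$, put $\sigma=g(y)/2$. By compactness, for large $\lambda$,
\[
\nabla^2g+\lambda\nabla g\otimes\nabla g\ge M|\nabla g|I\qquad\text{on }K\cap\{g\ge\sigma\}.
\]
Then $h=((g-\sigma)^+)^{\lambda+3}$ is $\Sigma$-convex, and $h(y)>0=h(c)$. \qed

For the harmonic map system we have $b^k=\frac12\sum_{i,j}\Gamma^k_{ij}(y)a_{ij}$, and $\Sigma$-convexity is geodesic convexity. In that case (i) is a convexity assumption of the type used in \cite{Ke}.

\section{Mild solutions of quadratic systems of Kolmogorov equations}\label{sec:mild}

We return to Hypothesis \ref{hyp:fw}.

\begin{definition}\rm
A bounded Borel function $v$ is a \emph{mild solution} of (\ref{Kolmo}) if $v(t,\cdot)\in\calg^1$ for $t<T$, $\nabla v$ is bounded on $[0,s]\times H$ for each $s<T$, and
\[
v(t,x)=P_{t,T}[\phi](x)+\int_t^TP_{t,r}\big[\psi(r,\cdot,v(r,\cdot),(\nabla v\,G)(r,\cdot))\big](x)\,dr .
\]
The integral is required to stay finite when $\psi$ is replaced by $|\psi|$.
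\end{definition}

A mild solution is a Markovian solution, by the Markov property and martingale representation. Under Hypothesis \ref{hyp:psi}, the converse holds for $D$-valued solutions by Theorem \ref{thm:BE}.

\begin{hypothesis}\label{hyp:ex}
\begin{enumerate}
\item $\psi$ is defined for all $y\in\R^n$. It is Borel, continuous in $(y,z)$, and bounded when $(y,z)$ is bounded. It satisfies Hypothesis \ref{hyp:psi} for a compact set $D$.
\item $\phi$ is Borel and takes values in a closed convex set $D_0\subset D$.
\item If $(Y,Z)$ solves the equation in (\ref{bsde}) on a subinterval $[t,s]$, with $Y$ and $Z$ bounded and $Y_s\in D_0$, then $Y$ takes values in $D$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{thm:ex}
Under Hypotheses \ref{hyp:fw} and \ref{hyp:ex}, system (\ref{Kolmo}) has a mild solution with values in $D$. It satisfies (\ref{grad}) and (\ref{BE}).

Suppose in addition that, for $y,y'\in D$ and with $\Theta=1+|z|+|z'|$,
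\begin{equation}\label{loclip}
|\psi(t,x,y,z)-\psi(t,x,y',z')|\le L\big(\Theta^2|y-y'|+\Theta|z-z'|\big).
\end{equation}
If $\phi$ is continuous, the $D$-valued mild solution is unique. If $\phi$ is uniformly continuous, $(Y^{t,x},Z^{t,x})$ is the only $D$-valued solution of (\ref{bsde}), Markovian or not.
\end{theorem}

\pf \emph{Compactness.} Let $v_k$ be Markovian solutions on $[0,s]$ for generators $\psi_k$. Suppose that the $v_k$, their Lipschitz constants in $x$, and the drifts of the processes $Y^k$ are uniformly bounded. Suppose also that $\psi_k(t,x,y_k,z_k)\to\psi(t,x,y,z)$ whenever $(y_k,z_k)\to(y,z)$.

Since $H$ is separable, a subsequence of $v_k(t,\cdot)$ converges pointwise for all rational $t$ and for $t=s$. It then converges for every $t$, because $|v_k(t,\cdot)-P_{t,t'}[v_k(t',\cdot)]|\le C(t'-t)$. By It\^o's formula,
\[
\E\int_t^s|Z^k_r-Z^l_r|^2dr\le\E|Y_s^k-Y_s^l|^2+C\,\E\int_t^s|Y^k_r-Y^l_r|\,dr\longrightarrow0 .
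\]
So the limit of the subsequence is a Markovian solution for $\psi$.

\emph{Bounded generators.} Let the terminal datum at time $s$ be bounded and Lipschitz continuous. If the generator is bounded and Lipschitz continuous in $(y,z)$, there is a Markovian solution. Indeed, with $v$ given by (\ref{duhamel}), the map $f\mapsto\psi(\cdot,v,\nabla v\,G)$ is a contraction for an exponentially weighted supremum norm.

A bounded generator that is only continuous in $(y,z)$ is approximated by its componentwise Lipschitz inf-convolutions. Lemma \ref{lem:bdd} and the compactness argument again give a Markovian solution.

\emph{Removing a truncation.} Fix $s<T$ and put $g=P_{s,T}[\phi]$. This function is Lipschitz continuous and $D_0$-valued. Truncate $\psi$ by projecting $y$ on the ball of radius $\kappa+1$ and $z$ on the ball of radius $R$. The truncated generator is bounded by some $N=N(R)$. Let $v_s$ be a Markovian solution for it on $[0,s]$, with $v_s(s,\cdot)=g$.

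Suppose that the truncation is inactive on $[t',s)$; this is vacuous for $t'=s$. By point 3 of Hypothesis \ref{hyp:ex}, $v_s$ is $D$-valued on $[t',s]$. Theorem \ref{thm:BE} then gives $\Lip v_s(t',\cdot)\le M$, where $M=C(1+\Lip g)$ does not depend on $R$ or $t'$. By Lemma \ref{lem:bdd}, on $[t'-\delta,t')$ we have
\[
|v_s|\le\kappa+N\delta,\qquad|\nabla v_s\,G|\le C_2(M+N\sqrt\delta).
\]
Choose $R=C_2(M+1)$, and then $\delta\le1$ with $N\sqrt\delta\le1$. The truncation is inactive on $[t'-\delta,s)$. After finitely many steps we see that $v_s$ is a $D$-valued Markovian solution for $\psi$ on $[0,s]$.

\emph{Existence.} Let $s\uparrow T$. By (\ref{grad}), the gradients of $v_s$ are uniformly bounded on $[0,T']\times H$ for each $T'<T$. By compactness and a diagonal argument, a subsequence converges to a function $v$ that is a Markovian solution on each $[0,T']$.

By (\ref{e3}) and (\ref{e1}), $|v_s-P_{t,T}[\phi]|\le2\kappa^2\calv$, and $v$ inherits this bound. By martingale convergence, $\calv(r,X_r)\to0$ and $Y_r\to\phi(X_T)$ a.s. as $r\uparrow T$. Also $\E\int_t^T|Z_r|^2dr<\infty$ by (\ref{e1}). So $v$, extended by $v(T,\cdot)=\phi$, is a Markovian solution on $[0,T]$, and Theorem \ref{thm:BE} applies.

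\emph{Uniqueness.} Let $(Y,Z)$ and $(Y',Z')$ be two $D$-valued solutions on $[t,T]$. Put
\[
I_r=\int_t^r(2+|Z_u|^2+|Z'_u|^2)\,du .
\]
By (\ref{loclip}), $e^{\lambda I}|Y-Y'|^2$ is a local submartingale for some $\lambda=\lambda(L)>0$. Suppose that a stopping time $\tau$ satisfies
\begin{equation}\label{small}
\E_r[I_\tau-I_{r\wedge\tau}]\le1/(4\lambda)\qquad\text{for all }r .
\end{equation}
Then $\E I_\tau^k\le k!\,(4\lambda)^{-k}$, so $\E e^{2\lambda I_\tau}\le2$. Consequently
\begin{equation}\label{stab}
\E|Y_t-Y'_t|^2\le\big(2\,\E|Y_\tau-Y'_\tau|^4\big)^{1/2}.
\end{equation}

Let first $\phi$ be uniformly continuous, and let $Y$ be the Markovian solution. Since $\phi$ is a uniform limit of Lipschitz functions, (\ref{lipg}) gives $\sup_x\calv(r,x)\to0$ as $r\to T$. By (\ref{decay}) and (\ref{e1}), $\cale(r,s)$ is uniformly small when $s-r\le\delta$ and $\delta$ is small. If $Y'_s=Y_s$, the energy of $Y'$ on $[r,s]$ is small too, by (\ref{e1}) and (\ref{e2}). Then (\ref{small}) holds on $[s-\delta,s]$ with $\tau=s$, and (\ref{stab}) shows that $Y'=Y$ on this interval. We iterate from $s=T$.

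Now let $\phi$ be continuous, let $v$ and $v'$ be two $D$-valued mild solutions, and put $w=|v-v'|^2$. For $s=(t+T)/2$, Theorem \ref{thm:main} gives $I_s\le C$. Hence
\[
w(t,x)\le C_3\,\E\,w(s,X^{t,x}_s).
\]
Suppose that $w_0=w(t_0,x_0)>0$, and put $t_k=T-2^{-k}(T-t_0)$. We can choose $x_1,x_2,\dots$ successively so that
\begin{equation}\label{chainx}
w(t_k,x_k)\ge w_0(2C_3)^{-k},\qquad|x_{k+1}-e^{(t_{k+1}-t_k)A}x_k|\le C_4\,2^{-k\nu/2}(1+|x_k|).
\end{equation}
Indeed, use (\ref{moment}) with $2^{p\nu/2}\ge2C_3$, and take $C_4$ large. Then the values of $X^{t_k,x_k}_{t_{k+1}}$ that violate the second inequality contribute less than $w_0(2C_3)^{-k-1}$ to the mean of $w(t_{k+1},\cdot)$. This mean is at least $2w_0(2C_3)^{-k-1}$, so a suitable $x_{k+1}$ exists.

By the discrete Gronwall lemma, $(x_k)$ is bounded. Hence $e^{(T-t_k)A}x_k$ is a Cauchy sequence; let $\bar x$ be its limit. Let $\tau_k$ be the first time $r\le T$ at which
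\[
|X_r^{t_k,x_k}-e^{(r-t_k)A}x_k|\ge\varrho,
\]
with $\tau_k=T$ if there is none. Before $\tau_k$, the process $X_r$ is bounded, and $e^{(T-r)A}X_r$ is within $C\varrho+o(1)$ of $\bar x$. By (\ref{moment}) and the continuity of $\phi$ at $\bar x$, the quantity $\calv(r,X_r)$ is then as small as we wish, provided $\varrho$ is small and $k$ is large. So (\ref{e1}) gives (\ref{small}) for $\tau_k$. By (\ref{stab}) and (\ref{moment}),
\[
w(t_k,x_k)\le C\,\P(\tau_k<T)^{1/2}\le C_p\,2^{-kp\nu/2}\qquad\text{for every }p .
\]
This contradicts (\ref{chainx}). \qed

\section{A quadratic differential game}\label{sec:game}

Assume Hypothesis \ref{hyp:fw}. There are $n$ players, and player $i$ chooses a predictable control $u_i$ with values in a separable Hilbert space ${\cal U}_i$. Let $R_i(t,x)\in L({\cal U}_i,\Xi)$ be bounded and strongly measurable. Let $\ell_i(t,x)$ and $\phi_i(x)$ be bounded Borel real functions.

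We use the weak formulation. A profile $u=(u_1,\dots,u_n)$ is \emph{admissible} if $\int_t^T|u_r|^2dr<\infty$ a.s. and the stochastic exponential of $\int\langle\sum_jR_ju_j,dW\rangle$ is a martingale. Under the probability $\P^u$ with this density, $X=X^{t,x}$ solves
\[
dX_r=\big(AX_r+F(r,X_r)\big)dr+G(r,X_r)\Big(\sum_jR_j(r,X_r)u_{j,r}\,dr+dW^u_r\Big),
\]
where $W^u$ is a cylindrical Wiener process. Player $i$ minimizes
\[
J_i(t,x,u)=\E^u\Big[\int_t^T\big(\ell_i(r,X_r)+\tfrac12|u_{i,r}|^2\big)dr+\phi_i(X_T)\Big].
\]
The Hamiltonians of the game are
\begin{equation}\label{ham}
\psi^i(t,x,z)=\ell_i-\tfrac12|R_i^*z^i|^2-\sum_{j\ne i}\langle R_j^*z^i,R_j^*z^j\rangle .
\end{equation}

\begin{theorem}\label{thm:game}
System (\ref{Kolmo}) with the Hamiltonians (\ref{ham}) has a mild solution $v$. It is unique if the $\phi_i$ are continuous. The feedbacks
\[
\bar u_i(r,x)=-R_i(r,x)^*(\nabla v^i\,G)(r,x)
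\]
are continuous in $x$ when the $R_i$ do not depend on $x$, and they always satisfy $|\bar u_i(r,x)|\le C(T-r)^{-1/2}$. For every $(t,x)$ they form a Nash equilibrium with costs $v^i(t,x)$. More precisely, $\bar u$ is admissible, and every admissible profile $u$ with $u_j=\bar u_j$ for $j\ne i$ satisfies
\begin{equation}\label{fundamental}
J_i(t,x,u)=v^i(t,x)+\tfrac12\,\E^u\int_t^T|u_{i,r}-\bar u_i(r,X_r)|^2dr .
\end{equation}
Here continuity of the feedbacks refers to the weak topology of ${\cal U}_i$.
\end{theorem}

\pf We have $|\psi^i|\le C(1+|z^i||z|)$. By Proposition \ref{prop:ex}(a) and Theorem \ref{thm:char}, Hypothesis \ref{hyp:psi} holds on every compact set. Condition (\ref{loclip}) is clear.

If $Z$ is bounded, then $\psi^i=\ell_i+\langle Z^i,b_i\rangle$ with $b_i$ bounded. Girsanov's theorem gives $|Y^i|\le\|Y^i_s\|_\infty+T\|\ell_i\|_\infty$. So Hypothesis \ref{hyp:ex} holds with two boxes $D_0\subset D$, and Theorem \ref{thm:ex} provides $v$. For uniqueness we take $D$ large enough to contain the values of both solutions. The properties of the feedbacks follow from Theorem \ref{thm:BE} and the strong continuity of $G$.

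By (\ref{e1}), $\int Z\,dW$ is a BMO martingale. Hence $\bar u$ is admissible \cite[Theorem 2.3]{Ka}. For a profile $u$ as in the statement,
\[
dY^i_r=\big(-\ell_i-\tfrac12|u_i|^2+\tfrac12|u_i-\bar u_i|^2\big)dr+Z^i_r\,dW^u_r .
\]
Localize and take expectations under $\P^u$. Since $Y$ is bounded, dominated and monotone convergence give (\ref{fundamental}). \qed

\subsection{A game for a semilinear heat equation}

On the interval $(0,1)$, with Dirichlet boundary conditions, consider
\[
\frac{\partial y}{\partial s}=\frac{\partial^2y}{\partial\xi^2}+f(y)+\sigma(y)\Big(\sum_{j=1}^n1_{{\cal O}_j}(\xi)\,u_j(s,\xi)+\dot W(s,\xi)\Big).
\]
Here $\dot W$ is space-time white noise, and player $j$ acts on the Borel set ${\cal O}_j$. The sets may overlap. We assume that $f$ and $\sigma$ are of class $C^1$ with bounded derivatives, and that $0<\inf\sigma\le\sup\sigma<\infty$.

Take $H=\Xi={\cal U}_j=L^2(0,1)$. If $M_g$ denotes multiplication by $g$, the heat kernel bound gives $|e^{sA}M_g|_{L_2}\le Cs^{-1/4}|g|_{L^2}$. Hence Hypothesis \ref{hyp:fw} holds with $\gamma=1/4$.

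Theorem \ref{thm:game} therefore gives a feedback Nash equilibrium for any horizon, any number of players and any bounded Borel costs $\ell_i$ and $\phi_i$. For example, $\phi_i$ may be the indicator of the event that the final temperature exceeds a given level somewhere on ${\cal O}_i$.

\begin{thebibliography}{99}\small

\bibitem{ABM} D. Addona, E. Bandini, F. Masiero, A nonlinear Bismut-Elworthy formula for HJB equations with quadratic Hamiltonian in Banach spaces, arXiv:1903.09052.

\bibitem{ALT} M. Arnaudon, X.-M. Li, A. Thalmaier, Manifold-valued martingales, changes of probabilities, and smoothness of finely harmonic maps, Ann. Inst. H. Poincar\'e Probab. Statist. 35 (1999).

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, Analysis and Geometry of Markov Diffusion Operators, Springer, 2014.

\bibitem{BF} A. Bensoussan, J. Frehse, Smooth solutions of systems of quasilinear parabolic equations, ESAIM Control Optim. Calc. Var. 8 (2002).

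\bibitem{Bo} J. Bourgain, Some remarks on Banach spaces in which martingale difference sequences are unconditional, Ark. Mat. 21 (1983).

\bibitem{BC} P. Briand, F. Confortola, BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces, Stochastic Process. Appl. 118 (2008).

\bibitem{CD} D. Crisan, F. Delarue, Sharp derivative bounds for solutions of degenerate semi-linear partial differential equations, J. Funct. Anal. 263 (2012).

\bibitem{DZ} G. Da Prato, J. Zabczyk, Stochastic Equations in Infinite Dimensions, Cambridge University Press, 1992.

\bibitem{FHT} S. Fan, Y. Hu, S. Tang, Multi-dimensional non-Markovian backward stochastic differential equations of interactively quadratic generators, Electron. J. Probab. 30 (2025).

\bibitem{FH} M. Fuhrman, Y. Hu, Backward stochastic differential equations in infinite dimensions with continuous driver and applications, Appl. Math. Optim. 56 (2007).

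\bibitem{FT1} M. Fuhrman, G. Tessitore, Nonlinear Kolmogorov equations in infinite dimensional spaces: the backward stochastic differential equations approach and applications to optimal control, Ann. Probab. 30 (2002).

\bibitem{FT2} M. Fuhrman, G. Tessitore, The Bismut-Elworthy formula for backward SDEs and applications to nonlinear Kolmogorov equations and control in infinite dimensional spaces, Stoch. Stoch. Rep. 74 (2002).

\bibitem{GS} M. Giaquinta, M. Struwe, An optimal regularity result for a class of quasilinear parabolic systems, Manuscripta Math. 36 (1981).

\bibitem{HR} J. Harter, A. Richou, A stability approach for solving multidimensional quadratic BSDEs, Electron. J. Probab. 24 (2019).

\bibitem{J} J. Jackson, On quasilinear parabolic systems and FBSDEs of quadratic growth, arXiv:2206.08334.

\bibitem{JZ} J. Jackson, G. \v Zitkovi\'c, Existence and uniqueness for non-Markovian triangular quadratic BSDEs, SIAM J. Control Optim. 60 (2022).

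\bibitem{Ka} N. Kazamaki, Continuous Exponential Martingales and BMO, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{Ke} W. S. Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, Proc. London Math. Soc. 61 (1990).

\bibitem{Ku} S. Kusuoka, Malliavin calculus revisited, J. Math. Sci. Univ. Tokyo 10 (2003).

\bibitem{M} F. Masiero, A Bismut-Elworthy formula for quadratic BSDEs, arXiv:1404.2098.

\bibitem{Pi} J. Picard, Gradient estimates for some diffusion semigroups, Probab. Theory Related Fields 122 (2002).

\bibitem{St} M. Struwe, On the H\"older continuity of bounded weak solutions of quasilinear parabolic systems, Manuscripta Math. 35 (1981).

\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, Manuscripta Math. 5 (1971).

\bibitem{XZ} H. Xing, G. \v Zitkovi\'c, A class of globally solvable Markovian quadratic BSDE systems and applications, Ann. Probab. 46 (2018).

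\end{thebibliography}

\end{document}
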